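\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Meromorphic solutions of lattice equations]
{On meromorphic solutions of lattice equations and the growth of their degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the finite order test of Ablowitz, Halburd and Herbst for
lattice (partial difference) equations, regarded as difference
equations in the plane with rationally independent shifts. Every
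autonomous equation that can be solved rationally for two opposite
extreme shifts is shown to have a meromorphic solution with
algebraically independent initial data. For shifts in a planar
lattice, and for almost all real shifts, we prove that there is a
family of solutions of uniformly finite order with a movable pole if
and only if the degrees of the iterates grow polynomially. This covers
lattices of every dimension. For almost all real shifts, the least
exponential growth rate of such a family equals the algebraic entropy.
The Hirota--Miwa and discrete KdV equations are treated as examples.
\end{abstract}

\maketitle

\section{Introduction}

Unless another domain is named, meromorphic functions are defined in
the whole plane $\C$. The facts that we use from Nevanlinna theory can
be found in \cite{Hay}.

Two well-known tests for the integrability of a difference equation are
based on growth. Ablowitz, Halburd and Herbst \cite{AHH} proposed that
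an integrable equation should have sufficiently many meromorphic
solutions of \textit{finite order}. Halburd and Korhonen \cite{HK}
showed that this requirement singles out difference Painlev\'e equations
within a large second order class. The test of Bellon and Viallet
\cite{BV} asks instead that the \textit{degrees} of the iterates grow
polynomially.

For lattice equations, such as Hirota's discrete KdV equation
\begin{equation}\label{E:kdv}
 u_{m+1,n+1}=u_{m,n}+\frac1{u_{m+1,n}}-\frac1{u_{m,n+1}},
\end{equation}
the degree test has been developed in detail (\cite{TGR}, \cite{Via},
\cite{HMW}, \cite{Mase}). Much less is known about the first test.
Heittokangas, Korhonen, Laine, Rieppo and Tohge \cite{HKLRT} showed that if
\begin{equation}\label{E:sum}
 w(z+a_1)+\cdots+w(z+a_n)=R(w(z)),
\end{equation}
with arbitrary complex shifts, has a transcendental solution of finite
order, then $\deg R\le n$. Restrictions on partial difference equations
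in several complex variables were obtained by Korhonen \cite{Kor} and
by Cao and Xu \cite{CX}. All these results presuppose a solution. The
classical existence theorems of Yanagihara \cite{Yan}, Shimomura
\cite{Shi} and Praagman \cite{Pra} concern integer shifts, and soliton
or theta function solutions are available only for special equations.
This leaves two questions. Does a nonlinear lattice equation have
sufficiently many meromorphic solutions at all? If so, can they be taken
of finite order precisely when the equation passes the degree test?

We shall answer both questions affirmatively for autonomous scalar
equations that are reversible in some direction. The words
``sufficiently many'' have no agreed meaning. We take them to mean that
a pole can be inserted at almost any point of a band, without spoiling
the growth bound (Definition \ref{D:movable}).

A lattice equation has infinitely many initial values, and this is the
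source of the difficulty. We first solve the equation in a strip by
gluing its two sides, as is done for linear equations in \cite{Pra},
and we prescribe random values on a discrete set. Jensen's formula then
converts degrees into bounds for the characteristic function. In
dimension three or more, however, the shifts form a dense subgroup of
$\R$. The initial values for the $n$-th iterate then crowd into a
bounded segment, where they cannot all be prescribed. We prescribe them
at height about $\sqrt n$ instead. This bounds the growth at radius $r$
in terms of the growth at radius $21\sqrt r$, and an iteration gives
finite order.

The results are stated in \S2, and \S3 contains three lemmas. Solutions
with prescribed values are constructed in \S4. The theorems are proved
in \S5 to \S7, and applied in \S8. We close with a discussion in \S9.

\section{Main results on lattice equations}

Let $k\ge2$ and let $c_0,\dots,c_k$ be distinct complex numbers with
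\begin{equation}\label{E:shifts}
 c_0=0,\qquad 0<\Re c_j<1\quad(0<j<k),\qquad \Re c_k=1 .
\end{equation}
We write $c=c_k$ and $S=\{0<\Re z<1\}$, and consider
\begin{equation}\label{E:main}
 P\big(w(z+c_0),\dots,w(z+c_k)\big)=0,
\end{equation}
where
\[
 P=P_{11}X_0X_k+P_{10}X_0+P_{01}X_k+P_{00},\qquad
 \Delta=P_{10}P_{01}-P_{11}P_{00}\not\equiv0,
\]
and the $P_{\alpha\beta}$ are polynomials in $X_1,\dots,X_{k-1}$ with
constant coefficients. Thus the equation can be solved for its first and
its last term. An affine change of $z$ achieves \eqref{E:shifts} whenever
$c_0$ and $c_k$ are the only shifts on two parallel supporting lines of
the convex hull of the shifts.

Let $\Gamma$ be the group generated by $c_1,\dots,c_k$, and let
$\|\gamma\|$ be the word length in these generators. A lattice equation
on $\Z^d$ takes the form \eqref{E:main} when we put $u(x)=w(\ell(x))$,
where $\ell$ is a linear form that is injective on $\Z^d$. A
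meromorphic $w$ then gives a meromorphic solution $u$ on $\C^d$.

We call a solution $w$ \textit{nondegenerate} if the functions
$w(z+\gamma)$, $\gamma\in G$, are algebraically independent over $\C$
for every finite set $G\subset\Gamma$ whose real parts differ by less
than $1$. Our first result needs no hypothesis on $\Gamma$.

\begin{theorem}\label{T:exist}
Every equation \eqref{E:main} has a nondegenerate meromorphic solution.
\end{theorem}

We next recall the degrees. For $0\le x<1$, take independent variables
$X_s$ at the sites $s$ of the staircase
\[
 \Sigma_x=\{\gamma\in\Gamma:\ 0\le x+\Re\gamma<1\}.
\]
Solving the equation repeatedly for an extreme term expresses the value
at the site $nc$, $n\in\Z$, as a rational function $R_{x,n}$ of these
variables. No denominator vanishes identically, as one sees by
substituting a nondegenerate solution. For every such solution
\begin{equation}\label{E:iterate}
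 w(z+nc)=R_{x,n}\big((w(z+s))_{s\in\Sigma_x}\big).
\end{equation}
Each step moves the real part towards the staircase by at least a fixed
amount. So the recursion has depth $O(|n|)$, and there is a constant
$K_0$ such that it involves only initial sites with $\|s\|\le K_0|n|$.
Put
\[
 D(r)=\max_{0\le x<1,\ |n|\le r}\ \sum_{s}\deg_{X_s}R_{x,n},\qquad
 \mathcal E=\limsup_{r\to\infty}\frac{\log D(r)}r .
\]
We have $1\le D(r)\le e^{O(r)}$, and $\mathcal E$ is the
\textit{algebraic entropy}. Only $O(r^k)$ variables occur, so it makes no
difference to $\mathcal E$, or to polynomial growth, whether total or
individual degrees are used (compare \cite{HMW}, \cite{Mase}).

We measure the growth of a function by its spherical area and its
Ahlfors--Shimizu characteristic about a centre $a$:
\[
 A(r,a;f)=\frac1\pi\iint_{|z-a|<r}\frac{|f'|^2\,dx\,dy}{(1+|f|^2)^2},\qquad
 T_0(r,a;f)=\int_0^rA(t,a;f)\,\frac{dt}t .
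\]
For a family $\F$ we put $A(r,\F)=\sup_{w\in\F}A(r,0;w)$. We say that
$\F$ has \textit{uniformly finite order} if $A(r,\F)=O(r^\rho)$ for some
$\rho$.

\begin{definition}\label{D:movable}
A family $\F$ of meromorphic solutions has a \textit{movable pole} if
there are a nondegenerate $w\in\F$, a discrete set $E\subset S$
containing the poles of $w$ in $S$, and a bounded open interval $I$ with
the following property. For almost every $\zeta\in S$ with
$\Im\zeta\in I$ there are $w_m\in\F$ such that $w_m(\zeta)=\infty$ and
$w_m\to w$ locally uniformly in $S\setminus(E\cup\{\zeta\})$.
\end{definition}

For the upper bound we assume one of the following.
\begin{enumerate}
\item[(A)] $\Gamma$ is a lattice in $\C$ and $\Re\Gamma$ is discrete.
\item[(B)] $\Gamma$ is a dense subgroup of $\R$, and for some $\beta>0$
we have $|\gamma|\ge\exp(-\beta\|\gamma\|^\beta)$ for all non-zero
$\gamma\in\Gamma$.
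\end{enumerate}
Case (A) covers equations on $\Z^2$ with a periodic staircase. Case (B)
covers $\Z^d$ for every $d\ge2$: the inequality holds for almost every
real form $\ell$, and for all real algebraic shifts.

\begin{theorem}\label{T:upper}
Assume (A) or (B). Then \eqref{E:main} has a family $\F$ of nondegenerate
meromorphic solutions with a movable pole such that, for some $C$ and all
$r\ge2$,
\begin{equation}\label{E:upper}
 A(r,\F)\le Cr^C\prod_{j\ge0,\ r_j\ge2}D(r_j+1),\qquad r_j=r^{(2/3)^j}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T:lower}
If a family $\F$ of solutions of \eqref{E:main} has a movable pole, then
there are constants $C$ and $K$ such that
\begin{equation}\label{E:lower}
 D(r)\le Cr^kA(Kr+C,\F)\qquad(r\ge1).
\end{equation}
If the shifts are real, we may take $K=1$.
\end{theorem}

The two tests are therefore equivalent.

\begin{corollary}\label{C:equiv}
Assume (A) or (B). Equation \eqref{E:main} has a family of solutions of
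uniformly finite order with a movable pole if and only if $D(r)$ grows at
most polynomially. In case (B),
\[
 \min_{\F}\ \limsup_{r\to\infty}\frac{\log A(r,\F)}r=\mathcal E,
\]
where $\F$ ranges over the families with a movable pole.
\end{corollary}

\begin{proof}
If $D$ grows polynomially, then $D(t+1)\le t^\kappa$ for some $\kappa$
and all $t\ge2$, so the product in \eqref{E:upper} is at most
$r^{3\kappa}$. In general, the factors with $j\ge1$ contribute
$\exp O(r^{2/3}\log\log r)$. Both assertions now follow from
\eqref{E:upper} and \eqref{E:lower}.
\end{proof}

\section{Some preliminary results}

Suppose that $f=f_1/f_0$, where $f_0,f_1$ are holomorphic on $|z-a|\le r$
and do not both vanish at $a$. Put $\Phi=(|f_0|^2+|f_1|^2)^{1/2}$.
Jensen's formula, in the form of Ahlfors and Shimizu \cite[Ch.~1]{Hay},
gives
\begin{equation}\label{E:AS}
 T_0(r,a;f)\le\frac1{2\pi}\int_0^{2\pi}\log\Phi(a+re^{it})\,dt-\log\Phi(a),
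\end{equation}
with equality if $f_0,f_1$ have no common zero. In particular, if
$f(a)\ne\infty$ and $|f|\le M$ on $|z-a|=r$, then
\begin{equation}\label{E:AS2}
 T_0(r,a;f)\le\log\sqrt{1+M^2}+\sum_\xi\log\frac r{|\xi-a|},
\end{equation}
where $\xi$ runs over the poles in the disc, with multiplicity. We write
$|H|_1$ for the sum of the moduli of the coefficients of a polynomial
$H$.

\begin{lemma}\label{L:jensen}
Let $H_0,H_1$ be polynomials of degree at most $d_s$ in $X_s$, with
$|H_0|_1,|H_1|_1\le1$, and let $H$ be one of them. Let
$\mathbf f=(f_s)$ be meromorphic on $|z-a|\le r$, with $|f_s(a)|=1$ and
$H(\mathbf f(a))\neq0$. If $f=H_1(\mathbf f)/H_0(\mathbf f)$ is a
meromorphic function, then
\[
 T_0(r,a;f)\le\sum_sd_s\big(T_0(r,a;f_s)+1\big)+1-\log|H(\mathbf f(a))| .
\]
\end{lemma}

\begin{proof}
Write $f_s=h_s/g_s$ with holomorphic $h_s,g_s$ having no common zero, and
let $\Phi_s=(|g_s|^2+|h_s|^2)^{1/2}$. The two functions
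$H_i(\mathbf f)\prod g_s^{d_s}$ are holomorphic, and each has modulus at
most $\prod\Phi_s^{d_s}$. At $a$, one of them has modulus
$|H(\mathbf f(a))|\prod(\Phi_s(a)/\sqrt2)^{d_s}$. Apply \eqref{E:AS} to
this pair, and use the case of equality for each $f_s$.
\end{proof}

\begin{lemma}[Mahler \cite{Mah}]\label{L:mahler}
Let $H$ have degree at most $d_s$ in $X_s$, and let $|H|_1=1$. Then the
mean of the non-negative function $-\log|H|$ over the torus $|X_s|=1$ is
at most $\log2\sum_sd_s$.
\end{lemma}

Let $\mathcal H$ be the Banach algebra of bounded functions on $i\R$ that
satisfy a uniform H\"older condition of exponent $1/2$. We denote its
norm by $\|\cdot\|_{\mathcal H}$.

\begin{lemma}\label{L:cauchy}
For $g\in\mathcal H$, the functions
\[
 J_\pm g(z)=\pm\frac1{2\pi}\int_\R\frac{e^{(z-it)^2}}{z-it}\,g(it)\,dt
 \qquad(\pm\Re z>0)
\]
are holomorphic and extend continuously to $i\R$, where $J_+g+J_-g=g$.
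Moreover $\|J_\pm g(x+\cdot)\|_{\mathcal H}\le C\|g\|_{\mathcal H}$ for
$0\le\pm x\le1$.
\end{lemma}

\begin{proof}
Consider points with $|\Im z-y|\le1$. Split $g$ by a smooth cut-off that
equals $1$ for $|t-y|\le2$ and vanishes for $|t-y|\ge3$. The kernel
differs from $1/(z-it)$ by an entire function of $z-it$, so the
Plemelj--Privalov theorem \cite[Ch.~2]{Mus} applies to the near part. The
far part is holomorphic across $i\R$. By the Gaussian decay, it and its
derivative are bounded by $C\sup|g|$. All bounds are independent of $y$.
\end{proof}

\section{Solutions with prescribed values}

From now on, $C$ denotes positive constants that depend only on the
equation and on objects already fixed.

\subsection*{An approximate solution}
Choose $L>0$ such that no $c_i-c_j$, $i\neq j$, belongs to
$\sqrt{-1}\,L\Z$. In case (A) we also require $iL\in\Gamma$. Let
$b(z)=q(e^{2\pi z/L})$, where $q$ is a polynomial of degree less than $k$.
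For each $z$, the map $q\mapsto(b(z+c_j))_{j<k}$ is a linear isomorphism
onto $\C^k$. Hence the $q$ for which the non-zero polynomial
$\Delta\cdot(P_{11}X_0+P_{01})$ vanishes at $(b(z+c_j))_{j<k}$ for some
$z\in i\R$ form a set of real dimension at most $2k-1$. Fix $q$ outside
this set. Near $\Re z=1$ we \textit{redefine} $b$ by solving
$P(b(z+c_0),\dots,b(z+c_k))=0$ for $b(z+c)$.

Let $p_0(z)$ and $p_k(z)$ be the values of $\partial P/\partial X_0$ and
$\partial P/\partial X_k$ at $(b(z+c_j))_j$. Their product is the value
of $\Delta$. By periodicity we can fix $\delta>0$ such that
\begin{itemize}
\item the strips $K_j=\{|\Re z-\Re c_j|\le2\delta\}$ are equal or disjoint,
\item $b$ is holomorphic on each $K_j$, and
\item $p_0$ and $p_k$ have no zeros on $K_0$.
\end{itemize}
We call the lines $\Re z=\Re c_j$, $0\le j\le k$, the \textit{gluing lines}.

Let $0<\tau<1$. The map $z\mapsto e^{2\pi z/L}$ takes the strips onto
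disjoint annuli. By Runge's theorem there are $iL$-periodic meromorphic
functions $W,U,V$ such that, with errors at most $\tau^2$,
\begin{itemize}
\item $W$ approximates $b$ on every $K_j$,
\item $U$ approximates $1/p_0$ on $K_0$ and $0$ on the other strips,
\item $V$ approximates $1/p_k(z-c)$ on $K_k$ and $0$ on the other strips.
\end{itemize}
Their poles lie in an $iL$-periodic discrete set
$\Pi\subset S\setminus\bigcup K_j$. We look for a solution of the form
\begin{equation}\label{E:ansatz}
 w(z)=W(z)+U(z)J_+g(z)+V(z)J_-g(z-c)+\varphi(z),\qquad z\in\overline S .
\end{equation}
Put $\|\varphi\|_*=\max_j\|\varphi(\cdot+c_j)\|_{\mathcal H}$.

\begin{lemma}\label{L:glue}
Let $\tau$ be sufficiently small. If $\|\varphi\|_*\le\tau^2$, there is a
unique $g=g(\varphi)$ with $\|g\|_{\mathcal H}\le\tau$ for which
\eqref{E:ansatz} satisfies \eqref{E:main} on $i\R$. Moreover
$\|g(\varphi)-g(\tilde\varphi)\|_{\mathcal H}\le C\|\varphi-\tilde\varphi\|_*$.
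\end{lemma}

\begin{proof}
In this proof the constants do not depend on $\tau$. For $z\in i\R$,
\begin{align*}
 w(z)&=b(z)+J_+g(z)/p_0(z)+\varepsilon_0,\\
 w(z+c_j)&=b(z+c_j)+\varepsilon_j\qquad(0<j<k),\\
 w(z+c)&=b(z+c)+J_-g(z)/p_k(z)+\varepsilon_k .
\end{align*}
The $\varepsilon_j$ are affine in $(g,\varphi)$. By Cauchy's estimates and
Lemma \ref{L:cauchy}, they have norm at most $C\tau^2$ in $\mathcal H$,
and Lipschitz constants at most $C\tau^2$ in $g$ and $1$ in $\varphi$.
Since $P$ is affine in each of $X_0,X_k$, the left side of \eqref{E:main}
equals
\[
 g+\frac{P_{11}}{p_0p_k}\,J_+g\,J_-g+Q(g,\varphi),
\]
where $P_{11}$ is evaluated along $b$. Here $Q$ has norm at most
$C\tau^2$, and Lipschitz constants at most $C\tau^2$ in $g$ and $C$ in
$\varphi$. So the equation has the form $g=\Psi(g,\varphi)$. On the ball
$\|g\|_{\mathcal H}\le\tau$, the map $\Psi$ has norm at most $C\tau^2$
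and Lipschitz constant at most $C\tau$ in $g$. The contraction principle
applies.
\end{proof}

At any point of $\overline S\cap\bigcup K_j$ where $|\varphi|\le\tau^2$,
we have $|w-b|\le C\tau$, with $C$ independent of $\tau$. We now fix
$\tau$ so small that Lemma \ref{L:glue} holds, and that for $z\in K_0$
\begin{equation}\label{E:close}
 \Big|\frac{P_{11}X_0+P_{01}}{p_k(z)}-1\Big|<\frac12,\qquad
 \Big|\frac{P_{11}X_k+P_{10}}{p_0(z)}-1\Big|<\frac12,
\end{equation}
whenever the variables $X_j$ that occur satisfy $|X_j-b(z+c_j)|\le C\tau$.
This also fixes $W,U,V$ and $\Pi$. Let $p\ge1$ bound the orders of the
poles of $W,U,V$.

\subsection*{Interpolation}
Let $\sigma\in(0,1)$ be a small constant, to be chosen in Lemma
\ref{L:local}. A locally finite system of closed discs $B_\nu\subset S$,
with centres $z_\nu$ and radii $\sigma_\nu$, is \textit{admissible} if the
discs are pairwise disjoint, meet neither $\Pi$ nor the gluing lines, and
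\begin{equation}\label{E:adm}
 \sum_{|\Im z_\nu-y|\le1}\sigma_\nu\le\sigma\qquad\text{for all }y\in\R .
\end{equation}
We call the $z_\nu$ \textit{nodes}.

\begin{lemma}\label{L:interp}
Let an admissible system and numbers $u_\nu$ with $|u_\nu|=1$ be given.
Let $\zeta\in S$ lie outside the discs, the gluing lines and $\Pi$. For
all sufficiently small $\lambda\in\C$, equation \eqref{E:main} has a
meromorphic solution $w_\lambda$ such that $w_\lambda(z_\nu)=u_\nu$ for
all $\nu$, and $w_\lambda(\zeta)=\infty$ if $\lambda\ne0$.

The solution $w_0$ does not depend on $\zeta$. There is a discrete set
$E\subset\Pi\cup\bigcup B_\nu$, independent of $\zeta$ and containing the
poles of $w_0$ in $S$, such that $w_\lambda\to w_0$ locally uniformly in
$S\setminus(E\cup\{\zeta\})$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Let $0<\theta\le1/2$ and $\kappa_\nu=\theta\sigma_\nu^{p+3}$. For
sequences $a=(a_\nu)$ with norm
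$|a|_\infty=\sup\sigma_\nu^p|a_\nu|<\infty$, put
\[
 \varphi_a=\sum_\nu a_\nu e_\nu,\qquad
 e_\nu(z)=\frac{\kappa_\nu^2}{(z-z_\nu-\kappa_\nu)^2},\qquad
 \psi(z)=\frac\lambda{z-\zeta}.
\]
Then $e_\nu(z_\nu)=1$. For $t=|z-z_\nu|\ge\sigma_\nu$,
\[
 \sigma_\nu^{-p}\big(|e_\nu(z)|+|e_\nu'(z)|\big)
 \le\theta^2\sigma_\nu^{p+6}\Big(\frac4{t^2}+\frac{16}{t^3}\Big)
 \le\frac{C\theta^2\sigma_\nu}{(1+t)^2}.
\]
By \eqref{E:adm}, each of the quantities
\[
 \|\varphi_a\|_*,\qquad \sup_{z\notin\bigcup B_\nu}|\varphi_a(z)|,\qquad
 \sup_\nu|\varphi_a(z_\nu)-a_\nu|
\]
is therefore at most $C\theta^2|a|_\infty$. Take $\lambda$ so small that
$\|\psi\|_*\le\tau^2/2$ and $|\psi(z_\nu)|\le1$ for all $\nu$.

If $C\theta^2|a|_\infty\le\tau^2/2$, define $w$ by \eqref{E:ansatz} with
$\varphi=\varphi_a+\psi$ and $g=g(\varphi)$, and consider the map
\[
 a\longmapsto\big(a_\nu+u_\nu-w(z_\nu)\big)_\nu .
\]
We have $|W|+|U|+|V|\le C\sigma_\nu^{-p}$ at $z_\nu$. Hence the image of
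$a$ has norm at most $C_1+C\theta^2|a|_\infty$, with $C_1$ independent of
$\theta$. By Lemma \ref{L:glue}, the Lipschitz constant of the map is at
most $C\theta^2$. Fix $\theta$ so small that the map is defined on the
ball $|a|_\infty\le2C_1$ and is a contraction of this ball. Its fixed
point gives $w(z_\nu)=u_\nu$. Both $a$ and $g$ depend continuously on
$\lambda$. This proves the assertions in $S$, with
$E=\Pi\cup\{z_\nu+\kappa_\nu\}$.

It remains to continue $w=w_\lambda$ to the plane. For
$0\le\Re z\le2\delta$, define
\begin{equation}\label{E:extend}
 w(z+c)=-\frac{P_{10}w(z)+P_{00}}{Y(z)},\qquad Y(z)=P_{11}w(z)+P_{01},
\end{equation}
with the $P_{\alpha\beta}$ evaluated at $w(z+c_j)$, $0<j<k$. By
\eqref{E:close}, $Y\ne0$ on $i\R$. By Lemma \ref{L:glue}, the new
definition agrees with the old one on $\Re z=1$. Morera's theorem shows
that $w$ is holomorphic across this line. We cross $\Re z=0$ in the same
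way, solving for $w(z)$. The equation now holds near $i\R$. Each further
use of the two formulas widens the strip by a fixed amount. The
denominators are continuations of functions that do not vanish on $i\R$,
so $w$ becomes a meromorphic solution in $\C$.
\end{proof}

Let $n(y)$ be the number of nodes with
$|\Im z_\nu-y|\le3+2\max_j|c_j|$.

\begin{lemma}\label{L:local}
The constant $\sigma$ can be chosen so that, for all $\lambda$ in a
neighbourhood of $0$ depending on $\zeta$,
\begin{equation}\label{E:local}
 T_0(\delta/2,z_\nu;w_\lambda)\le C\big(1+n(\Im z_\nu)\big)\log(2/\sigma_\nu)
\end{equation}
for every $\nu$, where $C$ is independent of $\nu$, $\zeta$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $B\subset S$ be a closed disc about $\zeta$, of radius at most
$\sigma$, that misses the gluing lines. Take $\lambda$ so small that
$|\psi|\le\tau^2/2$ outside $B$. Then $|\varphi|\le\tau^2$ outside
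$\mathcal B=B\cup\bigcup B_\nu$. Let $\mathcal X$ be the union of the sets
$\mathcal B-c_j$ and $\mathcal B+c-c_j$, $0\le j\le k$, and of the discs of
radius $\sigma$ about the points of $\Pi$. The discs of $\mathcal X$ that
meet a given horizontal band of height $4$ have total diameter at most
$C_2\sigma$, where $C_2$ depends only on $k$ and $\Pi$. Choose $\sigma$
with $C_2\sigma<\delta/2$.

By \eqref{E:ansatz}, \eqref{E:close}, \eqref{E:extend} and its analogue on
the left, $w=w_\lambda$ satisfies
\[
 |w(z)|\le M\qquad(-2\delta\le\Re z\le1+2\delta,\ z\notin\mathcal X),
\]
with $M$ independent of $\zeta$ and $\lambda$.

We next count the poles in $-\delta\le\Re z\le1+\delta$, $|\Im z-y|\le1$.
There are at most $C(1+n(y))$ in $\overline S$. For those to the right,
choose a rectangle $\mathcal Q$ with left side on $i\R$ and right side in
$\delta<\Re z<2\delta$, whose horizontal sides lie at distance between $1$
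and $2$ above and below the height $y-\Im c$. We can arrange that
$\partial\mathcal Q$ misses all the sets $\mathcal B-c_j$. Then
$|Y/p_k-1|<1/2$ on $\partial\mathcal Q$, so $Y$ has as many zeros as poles
in $\mathcal Q$. The poles of $Y$, and of the numerator in
\eqref{E:extend}, come from poles of $w$ in the sets $\mathcal Q+c_j$,
$j<k$. Their number is therefore at most $C(1+n(y))$, and so is the number
of poles of $w$ in $\mathcal Q+c$. The left side is treated in the same way.

Finally, some circle $|z-z_\nu|=\rho$ with $\delta/2\le\rho\le\delta$
misses $\mathcal X$, and $w$ has no pole in $|z-z_\nu|<\kappa_\nu$. Thus
\eqref{E:local} follows from \eqref{E:AS2}.
\end{proof}

\section{Proof of Theorem \ref{T:exist}}

\begin{proof}
Call a finite set $G\subset\Gamma$ \textit{narrow} if its real parts
differ by less than $1$. Suppose that the nodes have the following
property.
\begin{enumerate}
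\item[(N)] Every narrow set $G$ has infinitely many pairwise disjoint
translates $z+G$ consisting of nodes.
\end{enumerate}
Let the $u_\nu$ be independent and uniformly distributed on the unit
circle. There are only countably many narrow sets. So, almost surely, for
every narrow $G$ the vectors of values on its translates are dense in the
torus of dimension $|G|$. If $w(z_\nu)=u_\nu$ for all $\nu$, then a
polynomial relation among the $w(z+\gamma)$, $\gamma\in G$, vanishes on
this torus and is therefore trivial. Thus, almost surely, \textit{every}
solution with these values is nondegenerate.

To obtain (N), list the narrow sets so that each occurs infinitely often.
Translate them successively into $S$, off $\Pi$ and the gluing lines, each
at a height exceeding those of its predecessors by at least $3$.
Sufficiently small discs about these points form an admissible system, and
Lemma \ref{L:interp} gives the solution.
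\end{proof}

\section{Proof of Theorem \ref{T:upper}}

\begin{proof}
\textit{Step 1: the nodes.} We choose a discrete $iL$-periodic set
$Z\subset S$ of \textit{base points}, finite modulo $iL$, such that every
point of $\overline S$ is at distance less than $\delta/6$ from $Z$.

In case (A), take $Z=(Z_0+\Gamma)\cap S$. Here $Z_0$ is a sufficiently dense
finite subset of a period cell, chosen so that $Z_0+\Gamma$ misses $\Pi$ and
the lines $\Re z\in\Re\Gamma$. The nodes are all the points of $Z$, and the
radii equal one small constant. A narrow set has a translate in $Z$, and we
may move it by multiples of $iL$. So (N) holds.

In case (B), we choose the base points with distinct imaginary parts,
different from those of the points of $\Pi$. We also require each real part
$x$ to satisfy
\[
 |x+\gamma|\ge C^{-1}(1+\|\gamma\|)^{-k-1}\qquad(\gamma\in\Gamma),
\]
which holds for almost every $x$ by the Borel--Cantelli lemma. Put
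$r_*=21^6$. The nodes are the points
\[
 z+\gamma\in S,\qquad z\in Z,\quad\gamma\in\Gamma,\quad
 \|\gamma\|\le K_0\big(r_*+1+(\Im z)^2\big).
\]
At height $y$ there are at most $C(1+|y|)^{2k}$ nodes. Their distances from
each other and from the gluing lines are at least $\exp(-C(1+|y|)^C)$. Hence
the radii $\exp(-C_3(1+|y|)^{C_3})$, with $C_3$ large, give an admissible
system. Since $\Gamma$ is dense, (N) holds.

In both cases, after decreasing the radii if necessary, some band
$\Im z\in I$ meets neither the discs nor $\Pi$.

\medskip
\textit{Step 2: the values.} Call a pair $(z,n)\in Z\times\Z$ \textit{good}
if we are in case (A), or if we are in case (B) and
$|n|\le r_*+1+(\Im z)^2$. For a good pair, and $x=\Re z$, the function
$R_{x,n}$ involves only sites $s$ for which $z+s$ is a node. Write
$R_{x,n}=H_1/H_0$ in lowest terms, with $\max(|H_0|_1,|H_1|_1)=1$, and let
$H$ be one of $H_0,H_1$ with $|H|_1=1$.

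Choose the $u_\nu$ at random as in \S5. Let $\Lambda(z,n)$ be the value of
$-\log|H|$ when each $X_s$ is given the value prescribed at $z+s$. By Lemma
\ref{L:mahler}, the series of non-negative terms
\[
 \sum_{(z,n)\text{ good}}\frac{\Lambda(z,n)}{D(|n|)(1+|n|)^2(1+|\Im z|)^2}
\]
has finite expectation. Fix values $u_\nu$ for which it converges and for
which the conclusion of \S5 holds.

Let $\F$ consist of the solutions $w_\lambda$ of Lemma \ref{L:interp}, for
all $\zeta\in S$ off the gluing lines with $\Im\zeta\in I$, and all $\lambda$
allowed by Lemmas \ref{L:interp} and \ref{L:local}. Its members are
nondegenerate, and it has a movable pole.

Fix $w\in\F$, and omit $w$ from the notation $A$, $T_0$. All members of $\F$
take the same values at the nodes, so the constants below do not depend on
$w$. By \eqref{E:iterate} and Lemma \ref{L:jensen}, for every good pair and
every $\rho>0$,
\begin{equation}\label{E:key}
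 T_0(\rho,z+nc)\le D(|n|)\Big(\max_sT_0(\rho,z+s)+C(1+|n|)^2(1+|\Im z|)^2\Big),
\end{equation}
where $s$ runs over the sites occurring in $R_{x,n}$. By Lemma \ref{L:local},
\begin{equation}\label{E:nodes}
 T_0(\delta/2,z+s)\le C(1+|\Im z|)^C .
\end{equation}
Indeed, the left side is bounded in case (A), and $\Im(z+s)=\Im z$ in case
(B). Since $A(\delta/6,a)\le T_0(\delta/2,a)$, we obtain for good pairs
\begin{equation}\label{E:small}
 A(\delta/6,z+nc)\le C(1+|n|+|\Im z|)^CD(|n|).
\end{equation}

\medskip
\textit{Step 3: case (A).} The disc $|\xi|\le r$ is covered by $O(r^2)$ discs
of radius $\delta/6$ about points $z+nc$, with $z\in Z$, $|n|\le r+1$ and
$|\Im z|\le Cr$. All pairs are good. So \eqref{E:small} gives
$A(r,0)\le Cr^CD(r+1)$, which implies \eqref{E:upper}.

\medskip
\textit{Step 4: case (B).} Here $c=1$. If $r\le r_*$, the same covering uses
only good pairs, so $A(r_*,0)\le C$. Let $r\ge r_*$. The part of $|\xi|\le r$
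where $|\Im\xi|\ge2\sqrt r$ is again covered using good pairs. It contributes
at most $Cr^CD(r+1)$ to $A(r,0)$.

For the remaining part, choose one base point $z$ with
$2\sqrt r\le\Im z\le3\sqrt r$. The pairs $(z,n)$ with $|n|\le r+1$ are good,
and the discs of radius $6\sqrt r$ about the points $z+n$ cover the remaining
part. As $17>6e$,
\[
 A(6\sqrt r,z+n)\le T_0(17\sqrt r,z+n).
\]
For a node $z+s$, the disc of radius $17\sqrt r$ about it lies in
$|\xi|\le21\sqrt r\le r^{2/3}$. Hence
\[
 T_0(17\sqrt r,z+s)\le T_0(\delta/2,z+s)+A(r^{2/3},0)\log\frac{34\sqrt r}\delta .
\]
Insert this and \eqref{E:nodes} into \eqref{E:key}, and sum over $n$. For a
suitable exponent $C_4$, we find
\[
 1+A(r,0)\le r^{C_4}D(r+1)\big(1+A(r^{2/3},0)\big)\qquad(r\ge r_*).
\]
We iterate until the radius is less than $r_*$. Since $\prod_jr_j\le r^3$,
this gives \eqref{E:upper}.
\end{proof}

\section{Proof of Theorem \ref{T:lower}}

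\begin{proof}
Let $w,E,I$ be as in Definition \ref{D:movable}. Fix $x$, $n$ and a site $s$
with $d=\deg_{X_s}R_{x,n}\ge1$. Let $G\subset\Sigma_x$ be the finite set of
initial sites met in the recursion for $R_{x,n}$. For small $\varepsilon>0$,
every point $z$ of the rectangle
\[
 x<\Re z<x+\varepsilon,\qquad\Im(z+s)\in I,
\]
satisfies $z+G\subset S$.

Regard the coprime numerator and denominator of $R_{x,n}$ as binary forms of
degree $d$ in $X_s$. Their resultant is a non-zero polynomial in the other
variables, and $w$ is nondegenerate. So we can choose $z$ in the rectangle
such that
\begin{enumerate}
\item $z+G$ does not meet $E$;
\item substituting $X_t=w(z+t)$, $t\ne s$, in $R_{x,n}$ gives a rational
function $R_*(X_s)$ of degree $d$, with non-zero resultant;
\item Definition \ref{D:movable} provides a sequence $w_m$ for $\zeta=z+s$.
\end{enumerate}
Each of these conditions excludes only a null set.

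The finitely many denominators in the recursion do not vanish identically for
$w$. By convergence near a generic point of the rectangle, the same is true
for $w_m$ when $m$ is large. So these $w_m$ satisfy \eqref{E:iterate}.

Since $w_m(\zeta)=\infty\ne w(\zeta)$, the sequence $w_m$ is not normal at
$\zeta$. By Zalcman's lemma \cite{Zal}, along a subsequence there are
$z_m\to z$ and $\rho_m\to0$ such that $w_m(z_m+s+\rho_m\xi)$ converges,
locally uniformly in the spherical metric, to a non-constant meromorphic
function $f(\xi)$. For $t\in G\setminus\{s\}$, the functions
$w_m(z_m+t+\rho_m\xi)$ tend to the constants $w(z+t)$. Therefore
\[
 w_m(z_m+nc+\rho_m\xi)\longrightarrow R_*(f(\xi)).
\]
By Picard's theorem, the limit takes almost every value at least $d$ times.
Hence
\[
 d\le\liminf_{m\to\infty}A(1,z+nc;w_m)\le A(|z+nc|+1,\F).
\]
Now $z=\zeta-s$ and $\|s\|\le K_0|n|$, so $|z+nc|\le K|n|+C$. For real shifts
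$|s|<1$ and $c=1$, so we may take $K=1$. Summing over the $O((1+|n|)^k)$ sites
$s$ gives \eqref{E:lower}.
\end{proof}

\section{Applications to lattice equations}

We first supply solutions for the equations considered in \cite{HKLRT}.

\begin{corollary}
Let $a_1,\dots,a_n$ be distinct non-zero numbers such that $0$ is not a vertex
of the convex hull of $0,a_1,\dots,a_n$. Then \eqref{E:sum} has a
transcendental meromorphic solution for every rational function $R$.
\end{corollary}

\begin{proof}
Rotate the plane so that the $n+1$ shifts have distinct real parts. The two
extreme shifts are vertices, hence non-zero. Clearing the denominator of $R$
gives an equation \eqref{E:main}, in which $\Delta$ is the square of that
denominator. Apply Theorem \ref{T:exist}. The functions $w(z+c_0)$ and
$w(z+c_1)$ are algebraically independent, so $w$ is not rational.
\end{proof}

\begin{example}
The Hirota--Miwa equation, or octahedron recurrence, becomes
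\begin{equation}\label{E:HM}
 w(z+1)w(z-1)=w(z+\alpha)w(z-\alpha)+w(z+\beta)w(z-\beta).
\end{equation}
Let $\pm\alpha,\pm\beta$ be distinct, with $|\Re\alpha|,|\Re\beta|<1$. The
sites are $l+m_1\alpha+m_2\beta$ with $l\equiv m_1+m_2\pmod2$. The condition
\[
 -1\le x+\Re(l+m_1\alpha+m_2\beta)<1
\]
selects one value $l=h(m_1,m_2)$. Neighbouring values of $h$ differ by $1$,
and $\pm h+|m_1|+|m_2|\to\infty$. Speyer \cite{Spe} proved that, for such
initial surfaces, every iterate is a Laurent polynomial in which each initial
variable has exponents between $-1$ and $3$. The $n$-th iterate involves
$O(n^2)$ variables, so $D(r)=O(r^2)$. This remains true if some variables are
identified because $1,\alpha,\beta$ are rationally dependent.

Thus \eqref{E:HM} has nondegenerate solutions of uniformly finite order with a
movable pole whenever its normalized shifts satisfy (A) or (B). For
$\alpha=\sqrt2-1$ and $\beta=\sqrt3-1$, the functions
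$w(x_0+\alpha x_1+\beta x_2)$ are finite order solutions on $\C^3$ of the full
three-dimensional equation.
\end{example}

\begin{example}
With $\alpha=(1+i)/2$, equation \eqref{E:kdv} becomes
\[
 w(z+1)=w(z)+\frac1{w(z+\alpha)}-\frac1{w(z+1-\alpha)} .
\]
This is case (A), and $\Sigma_x$ is the usual diagonal staircase. The equation
is unchanged when the lattice directions are reversed. Its degrees grow
polynomially, as observed in \cite{TGR}; see \cite{Mase} for a rigorous
computation. So it passes the finite order test in the form of Corollary
\ref{C:equiv}.
\end{example}

The last example shows that a mere abundance of finite order solutions cannot
replace Definition \ref{D:movable}.

\begin{example}
With the same $\alpha$, consider
\[
 w(z+1)-w(z)=\big(w(z+\alpha)-w(z+1-\alpha)\big)^2 .
\]
Every elliptic function with period lattice $\Gamma$ is a solution. However,
the leading homogeneous part of each new iterate is the square of the
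difference of two distinct translates of the preceding one. So the degree
doubles at each step and $\mathcal E>0$. By Theorem \ref{T:lower}, every
family with a movable pole grows at least exponentially.
\end{example}

\section{Discussion}

Theorem \ref{T:exist} shows that the existence of meromorphic solutions places
no restriction on a reversible lattice equation. By Corollary \ref{C:equiv},
their growth carries exactly the information sought by the degree test. The
movable pole plays the part of the single varying initial value used in
\cite{HMW} and \cite{Mase}: after rescaling, it runs through the sphere while
the other initial values stay fixed.

We have not treated coefficients that depend on the lattice variables. Nor do
we obtain finite order for real shifts that violate the inequality in (B), or
for non-discrete groups $\Gamma$ that are not contained in a line. In the
latter case the initial sites for the $n$-th iterate spread over heights of
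order $n$, and Step 4 of \S6 no longer reduces the radius to a smaller power.
Finally, Theorem \ref{T:lower} concerns families. We make no claim that a
single nondegenerate solution of finite order forces polynomial degree growth.

\end{document}
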